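\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\lr}{\rightarrow}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

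\title[Quartic curves and residual lines]{Quartic curves and residual lines in the quintic del Pezzo threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Chung--Kim--Kim that the Hilbert scheme of subschemes with Hilbert polynomial $4m+1$ in the quintic del Pezzo threefold is a $\Gr(3,5)$-bundle over $\PP^2$. The proof sends each quartic to its residual line, and rests on one hyperplane section and Serre duality. It uses no classification of curves, no torus action and no computer calculation. Smoothness and irreducibility of the Hilbert scheme follow as consequences.
\end{abstract}

\maketitle

\section{Introduction and results}
All schemes are of finite type over $\CC$.

\subsection{Related works and the result}
For a projective variety $X\subset\PP^r$, write $\bH_d(X)$ for the Hilbert scheme of all closed subschemes $C\subset X$ with $\chi(\cO_C(m))=dm+1$. Besides smooth rational curves of degree $d$, it may contain reducible curves, non-reduced curves, and curves with embedded or isolated points. These degenerate members are the main obstacle to a global description.

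For the quintic del Pezzo threefold $X_5\subset\PP^6$, such descriptions are known in low degree. One has $\bH_1(X_5)\cong\PP^2$ (\cite{FN89}), $\bH_2(X_5)\cong\PP^4$ and $\bH_3(X_5)\cong\Gr(2,5)$ (see \cite{San14}). In degree four, Fanelli--Gruson--Perrin \cite{FGP19} described a general rational quartic as the curve residual to its bisecant line in a linear section $X_5\cap\PP^4$. Chung--Kim--Kim extended this to the whole Hilbert scheme, and their result has since been used in the study of quartics on Fano threefolds of degree $22$ (\cite{CK26}). Our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.1]{CKK25}}]\label{main}
The scheme $\bH_4(X_5)$ is isomorphic to the $\Gr(3,5)$-bundle
\[
\bG=\{(L,\Lambda)\mid [L]\in\bH_1(X_5),\ L\subset\Lambda\cong\PP^4\subset\PP^6\}
\]
over $\bH_1(X_5)\cong\PP^2$. Hence it is a smooth irreducible variety of dimension $8$.
\end{theorem}

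The only earlier proof known to us is that of \cite{CKK25}. It constructs an injective morphism $\bG\lr\bH_4(X_5)$, using Prokhorov's classification of the hyperplane sections of $X_5$ and known resolutions of space quartics. In order to apply Zariski's main theorem, it then shows that the target is smooth and irreducible. Smoothness is checked with \texttt{Macaulay2} at the fixed points of a torus action. Irreducibility is deduced from a theorem of Lehmann--Tanimoto and a dimension count for each type of non-reduced curve.

We construct the morphism in the opposite direction, and none of these ingredients is then needed. The key point is that $\rH^1(\cO_C(1))=0$ for \emph{every} $[C]\in\bH_4(X_5)$, which we see by cutting $C$ with a general hyperplane through one of its points (Proposition~\ref{van}). So $C$ lies in a quintic curve $E=X_5\cap\PP^4$, and Hilbert polynomials force its ideal in $E$ to be $\cO_L(-2)$ for a line $L$ (Proposition~\ref{line}). This defines a morphism $\bH_4(X_5)\lr\bG$. By Serre duality, $\Hom(\cO_L(-2),\cO_E)$ is one-dimensional. It follows that each fiber of the morphism is one reduced point, and so the morphism is an isomorphism (Proposition~\ref{iso}).

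Several ideas are borrowed. The bundle $\bG$, and the presentation of a quartic as the cokernel of a map $\cO_L(-2)\lr\cO_E$ unique up to scalar, come from \cite[Propositions 4.2 and 4.5]{CKK25}. Treating residual curves by duality is the method of liaison \cite{PS74}. Our morphism is the analogue of the classical map sending a conic on a cubic threefold to its residual line (cf.\ \cite[Section 3]{HRS05}). Controlling the cohomology of a curve through a hyperplane section is Castelnuovo's method (cf.\ \cite[proof of Theorem IV.6.4]{Har77}), and a related vanishing in degrees $d\leq3$ is \cite[Corollary 1.39]{San14}. The proof below assumes only general facts of algebraic geometry and the three classical properties of $X_5$ listed in Section~\ref{sub:facts}.

\subsection{Stream of the paper}
In Section~\ref{sec:lin}, we collect what we need about linear sections of $X_5$. In Section~\ref{sec:quartic}, we prove the vanishing and obtain a bijection between the closed points of $\bH_4(X_5)$ and those of $\bG$. In Section~\ref{sec:hilb}, we show that this bijection comes from an isomorphism of schemes.

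\section{Linear sections of the del Pezzo variety}\label{sec:lin}
In this section, we fix notation and describe the sections of $X_5$ by linear subspaces of codimension two.

\subsection{Basic properties of $X_5$}\label{sub:facts}
The threefold $X=X_5$ is a smooth section of $\Gr(2,5)\subset\PP^9$ by three hyperplanes. We use the following facts; see \cite[Chapter 3]{IP99} for the first two, and \cite{FN89} or \cite[Theorem 1.1.1]{KPS18} for the third.
\begin{enumerate}
\item[(F1)] The space $W=\rH^0(\cO_X(1))$ has dimension $7$ and embeds $X$ in $\PP^6$ as a variety of degree $5$ cut out by quadrics.
\item[(F2)] The group $\Pic(X)$ is generated by $\cO_X(1)$, and $\omega_X\cong\cO_X(-2)$.
\item[(F3)] The Hilbert scheme of lines $\bH_1(X)$ is isomorphic to $\PP^2$.
\end{enumerate}

\subsection{Elliptic quintic curves in $X_5$}
For a two-dimensional subspace $U\subset W$, let $E_U\subset X$ be the zero scheme of $U$. The next lemma is well known (cf.\ \cite[Section 4.1]{CKK25}).

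\begin{lemma}\label{quintic}
Every $E=E_U$ is a local complete intersection curve with
\[
\omega_E\cong\cO_E,\qquad \chi(\cO_E(m))=5m,\qquad \rH^0(I_{E/X}(1))=U.
\]
Moreover, only finitely many lines of $X$ pass through a given point $p\in X$.
\end{lemma}
\begin{proof}
By (F2), every hyperplane section of $X$ is a prime divisor. A basis of $U$ defines two distinct such divisors, so $E$ is a complete intersection curve in $X$, of degree $5$. Adjunction gives $\omega_E\cong\cO_E$, and then Serre duality gives $\chi(\cO_E)=0$. The third formula follows from the Koszul resolution
\[
0\lr\cO_X(-1)\lr U\otimes\cO_X\lr I_{E/X}(1)\lr0
\]
and the Kodaira vanishing $\rH^1(\cO_X(-1))=0$. Finally, a line of $X$ through $p$ lies in the embedded tangent space $T_pX\cong\PP^3$. If we choose $U$ vanishing on $T_pX$, all these lines are irreducible components of the curve $E_U$.
\end{proof}

In particular, $E$ is Cohen--Macaulay, so $\cO_E$ is \emph{pure}: it has no non-zero subsheaf with finite support.

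\begin{lemma}\label{ideal}
Let $K\subset\cO_E$ be an ideal sheaf with $\chi(K(m))=m+k+1$. Then $K\cong\cO_L(k)$ for a line $L\subset E$.
\end{lemma}
\begin{proof}
The sheaf $K$ is pure and its Hilbert polynomial has leading coefficient $1$. Hence its support is a line $L$, and it has length one at the generic point of $L$. The subsheaf $I_{L/E}\cdot K$ therefore has finite support, so it is zero. Thus $K$ is a torsion-free $\cO_L$-module of rank one, that is, a line bundle on $L$. The Hilbert polynomial gives its degree.
\end{proof}

\section{Quartic curves in $X_5$}\label{sec:quartic}
In this section, we match quartics with pairs $(L,U)$ such that $L\subset E_U$. The quartics are not assumed to be reduced, connected or Cohen--Macaulay.

\subsection{A hyperplane section of a quartic curve}

\begin{proposition}\label{van}
Let $C\subset X$ be a closed subscheme with $\chi(\cO_C(m))=4m+c$ for some integer $c$. Then $\rH^1(\cO_C(1))=0$.
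\end{proposition}
\begin{proof}
Choose a closed point $p\in C$ which is not an associated point of $C$. A general hyperplane $H$ through $p$ contains no associated point of $C$, and none of the finitely many lines of $X$ through $p$ (Lemma~\ref{quintic}). For $\Gamma=C\cap H$, the first condition gives exact sequences
\begin{equation}\label{eq:cut}
0\lr\cO_C(m-1)\lr\cO_C(m)\lr\cO_\Gamma(m)\lr0.
\end{equation}
So $\Gamma$ is a finite scheme of length $4$, and it contains $p$.

The scheme $\Gamma$ is not contained in a line $\ell\subset\PP^6$. Otherwise, every linear or quadratic form vanishing on $\Gamma$ would vanish on $\ell$. By (F1) we would get $p\in\ell\subset X\cap H$, contrary to the choice of $H$.

Now take an affine chart of $\PP^6$ containing $\Gamma$. In the four-dimensional algebra $B=\rH^0(\cO_\Gamma)$, let $B_m$ be the image of the polynomials of degree at most $m$. Since $\Gamma$ is not in a line, $\dim B_1\geq3$. If $B_2\neq B_1$, then $B_2=B$ by dimension. If $B_2=B_1$, then $B_1$ is a subalgebra containing generators of $B$, and again $B_2=B$.

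Thus, for $m\geq2$, every section of $\cO_\Gamma(m)$ is the restriction of a form of degree $m$, and so it lifts to $\cO_C(m)$. By \eqref{eq:cut}, we obtain injections
\[
\rH^1(\cO_C(1))\hookrightarrow\rH^1(\cO_C(2))\hookrightarrow\rH^1(\cO_C(3))\hookrightarrow\cdots,
\]
and Serre vanishing finishes the proof.
\end{proof}

\subsection{Quartic curves via residual lines}
For $[C]\in\bH_4(X)$, let $U_C$ be the kernel of the restriction map $W\lr\rH^0(\cO_C(1))$.

\begin{proposition}\label{line}
Let $[C]\in\bH_4(X)$. Then $\dim U_C=2$ and the map $W\lr\rH^0(\cO_C(1))$ is surjective. The ideal sheaf of $C$ in $E_{U_C}$ is isomorphic to $\cO_{L}(-2)$ for a line $L=L_C\subset E_{U_C}$.
\end{proposition}
\begin{proof}
By Proposition~\ref{van}, $h^0(\cO_C(1))=5$, so $\dim U_C\geq2$. Choose a two-dimensional subspace $U\subset U_C$ and put $E=E_U\supset C$. The ideal sheaf $I_{C/E}$ has Hilbert polynomial $5m-(4m+1)=m-1$. Hence $I_{C/E}\cong\cO_L(-2)$ for a line $L\subset E$, by Lemma~\ref{ideal}. As $\rH^0(I_{C/E}(1))=\rH^0(\cO_L(-1))=0$, every linear form vanishing on $C$ vanishes on $E$. So $U_C=U$ by Lemma~\ref{quintic}, and the surjectivity follows by counting dimensions.
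\end{proof}

\begin{proposition}\label{bij}
Let $L$ be a line contained in $E=E_U$. Then
\begin{enumerate}
\item the space $\Hom_E(\cO_L(-2),\cO_E)$ is spanned by one injective map $\phi$, and
\item there is exactly one $[C]\in\bH_4(X)$ with $(L_C,U_C)=(L,U)$. Its ideal sheaf in $E$ is the image of $\phi$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Since $\omega_E\cong\cO_E$, Serre duality on $E$ gives
\begin{equation}\label{eq:dual}
\Hom_E(\cO_L(k),\cO_E)\cong\rH^1(\cO_L(k))^*
\end{equation}
for all $k$. For $k=-2$ this space is one-dimensional. A generator $\phi$ is injective, because every proper quotient of $\cO_L(-2)$ has finite support while $\cO_E$ is pure.

(2) The image of $\phi$ defines a subscheme $C\subset E$ with Hilbert polynomial $5m-(m-1)=4m+1$. We have $U\subset U_C$, and equality holds by Proposition~\ref{line}. Then $L_C$ is the support of $I_{C/E}$, which is $L$. If $C'$ gives the same pair, then $I_{C'/E}$ is the image of a non-zero map $\cO_L(-2)\lr\cO_E$, so $C'=C$ by (1).
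\end{proof}

\section{Geometry of the Hilbert scheme of quartic curves}\label{sec:hilb}
In this section, we carry out the construction of Proposition~\ref{line} over $\bH=\bH_4(X)$ and prove Theorem~\ref{main}. We do not yet know that $\bH$ is reduced, so we use cohomology and base change in the following form, valid over any base $S$ (\cite[Theorem III.12.11]{Har77}). Let $\pi\colon S\times X\lr S$ be the projection, and let $\cG$ be a coherent sheaf on $S\times X$, flat over $S$, with $\rH^1(\cG_s)=0$ for all closed points $s$. Then $\pi_*\cG$ is locally free with fibers $\rH^0(\cG_s)$.

\subsection{Construction of a morphism from the Hilbert scheme to a Grassmannian bundle}
Let $\cF\subset W\otimes\cO_{\bH_1(X)}$ be the rank five subbundle of linear forms vanishing on the universal line. Replacing $\Lambda\cong\PP^4$ by its space $U$ of linear equations, we have
\[
\bG=\Gr(3,\cF^*)=\Gr(2,\cF).
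\]
By (F3), this is a $\Gr(3,5)$-bundle over $\PP^2$; in particular, it is reduced. A morphism $S\lr\bG$ is the same as a flat family of lines $\cL\subset S\times X$ together with a rank two subbundle $\cU\subset W\otimes\cO_S$ whose sections vanish on $\cL$.

\begin{proposition}\label{morph}
There is a morphism $\Phi\colon\bH\lr\bG$ with $\Phi([C])=(L_C,U_C)$.
\end{proposition}
\begin{proof}
Let $\cC\subset\bH\times X$ be the universal subscheme. By Propositions~\ref{van} and~\ref{line} and base change, $W\otimes\cO_{\bH}\lr\pi_*\cO_{\cC}(1)$ is a surjection of vector bundles. Its kernel $\cU$ is a rank two subbundle with fibers $U_C$. Let $\cE\subset\bH\times X$ be the zero scheme of $\pi^*\cU\lr\cO_{\bH\times X}(1)$; it contains $\cC$. Locally, $\cE$ is defined by two functions which form a regular sequence on each fiber of $\pi$ (Lemma~\ref{quintic}). Hence $\cE$ is flat over $\bH$ (\cite[Corollary to Theorem 22.5]{Mat86}).

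The sheaf $\cK=I_{\cC/\cE}(2)$ is the kernel of the surjection $\cO_\cE(2)\lr\cO_\cC(2)$ of sheaves flat over $\bH$. So it is flat over $\bH$, and its formation commutes with base change. By Proposition~\ref{line}, its fibers are the sheaves $\cO_{L_C}$, which have $h^0=1$ and $h^1=0$. Therefore $\cM=\pi_*\cK$ is a line bundle, and the evaluation map $\pi^*\cM\lr\cK$ is surjective, since it is so on each fiber. This means that
\begin{equation}\label{eq:univ}
I_{\cC/\cE}\cong\cO_{\cL}(-2)\otimes\pi^*\cM
\end{equation}
for a closed subscheme $\cL\subset\bH\times X$, flat over $\bH$, with fibers $L_C$. As $\cK$ is an $\cO_\cE$-module, we have $\cL\subset\cE$. Thus the pair $(\cL,\cU)$ defines the morphism $\Phi$.
\end{proof}

\subsection{Fibers of the morphism}
The next proposition completes the proof of Theorem~\ref{main}.

\begin{proposition}\label{iso}
The morphism $\Phi\colon\bH\lr\bG$ is an isomorphism.
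\end{proposition}
\begin{proof}
Let $S$ be the scheme-theoretic fiber of $\Phi$ over a closed point $(L,U)$, and put $E=E_U$. By Proposition~\ref{bij}, $S$ has exactly one closed point $[C]$. So $S=\Spec A$ for a finite-dimensional local $\CC$-algebra $A$. We claim that $A=\CC$.

Over $S$, the families $\cL$ and $\cE$ are the constant families $S\times L$ and $S\times E$, and $\cM$ is trivial. By \eqref{eq:univ}, the ideal sheaf of $\cC_S$ in $S\times E$ is the image of an element of
\[
\Hom_{S\times E}(A\otimes\cO_L(-2),\,A\otimes\cO_E)=A\otimes\Hom_E(\cO_L(-2),\cO_E).
\]
By Proposition~\ref{bij}, this element is $a\otimes\phi$ for some $a\in A$. It is non-zero over the closed point of $S$ because $C\neq E$, so $a$ is a unit. Hence $\cC_S=S\times C$. By the universal property of the Hilbert scheme, the closed immersion $S\hookrightarrow\bH$ factors through the reduced point $[C]$. This proves the claim.

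The morphism $\Phi$ is projective with finite fibers, so it is finite. By the claim and Nakayama's lemma, $\cO_\bG\lr\Phi_*\cO_\bH$ is surjective. Thus $\Phi$ is a closed immersion. Since $\Phi$ is surjective and $\bG$ is reduced, it is an isomorphism.
\end{proof}

\begin{remark}
The absence of elliptic quartics in $X$ and the Cohen--Macaulay property of the members of $\bH_4(X)$ are steps in the original proof (\cite[Propositions 4.3 and 4.4]{CKK25}). We did not need them, but they follow at once. Suppose that $D\subset X$ has Hilbert polynomial $4m+c$ with $c\leq0$. By Proposition~\ref{van}, $h^0(\cO_D(1))\leq4$, so $D$ lies in some $E=E_U$. Lemma~\ref{ideal} gives $I_{D/E}\cong\cO_L(-1-c)$, which contradicts \eqref{eq:dual} because $\rH^1(\cO_L(-1-c))=0$. So no such $D$ exists. In particular, no $[C]\in\bH_4(X)$ has embedded or isolated points, since removing them would produce such a $D$.
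\end{remark}

\end{document}
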